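# A SHORT PROOF OF THE UNIVERSALITY OF NASH EQUILIBRIA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Datta showed that the totally mixed Nash equilibria of a game can form any real algebraic variety, even if the game has only three players, or only two pure strategies per player. We obtain both statements from one system of three families of equations, by describing mixed strategies through their odds. Grouping the unknowns into three blocks gives the first game, and leaving them ungrouped gives the second. The method also recovers Datta's bounds on the sizes of the games and her equilibria of prescribed topological degree.

## 1. Introduction

We study the totally mixed Nash equilibria of a finite game in normal form, that is, the equilibria in which every pure strategy has positive probability. They form a *semialgebraic set*, one described by polynomial equations and inequalities. A subset of $\mathbb{R}^n$ described by polynomial equations alone is a *real algebraic variety*. We call a game *binary* if each player has two pure strategies.

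For generic payoffs there are finitely many equilibria (Harsanyi 1973). Datta (2003) proved that for special payoffs every variety occurs. Our purpose is to give a simpler proof of her theorem.

**Theorem 1.** *Let $V$ be a real algebraic variety. There are a 3-person game and a binary game whose sets of totally mixed Nash equilibria are both isomorphic to $V$.*

By the theorem of Nash (1952) and Tognoli (1973), every compact smooth manifold without boundary is diffeomorphic to a nonsingular real algebraic variety. Our isomorphism extends to a smooth embedding of the ambient space of $V$. Hence every such manifold is diffeomorphic to the set of totally mixed equilibria of a game of either kind.

The same method gives Datta's more specific results. They are not needed for Theorem 1. We call a point *positive* if all its coordinates are positive.

**Theorem 2.** *Let $m,n,d\ge 1$, and let $S$ be the set of positive common zeros of $m$ real polynomials in $n$ unknowns, of degree at most $d$ in each unknown. Put $D=m((1+d)^n-1)$. Then $S$ is stably isomorphic to the set of totally mixed Nash equilibria of*

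(a) *a 3-person game whose players have $n+1$, $D-m+1$ and $D+1$ pure strategies;*

(b) *a binary game with $nd+m$ players.*

**Theorem 3.** *Let $f$ be a real polynomial of degree $d\geq 1$ in one unknown, and put $e=\lceil d/2\rceil$. There is a $2\times(e+1)\times(e+1)$ game in which the probability of the first player's first strategy maps the totally mixed Nash equilibria bijectively onto the roots of $f$ in $(0,1)$.*

An *isomorphism* here is a homeomorphism with semialgebraic graph. *Stable isomorphism* is the coarser equivalence relation that also identifies each set $X$ with $X\times\mathbb{R}^k$. Datta states Theorem 1 for stable isomorphism, and notes that the extra factor is absent when there are at most as many equations as unknowns. In our proof of Theorem 1 it never appears.

Datta's proof first moves the variety into a simplex. For three players it expands the equations by a nested Horner scheme, shifting and rescaling each intermediate value so that it can serve as a probability. For binary games it uses a second construction, in which equations are assigned to players by Hall's marriage theorem and small cases are treated separately. The payoffs are then recovered by a change of basis.

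Hansen (2019) and Berthelsen and Hansen (2020), working on computational complexity, have a more direct 3-person game, in which one player's strategies test bilinear equations. It requires a system that has first been made quadratic, moved into a simplex, and then made bilinear and homogeneous.

The proof below uses one construction for both kinds of game, with no rescaling, matching argument or case distinction. Its ingredients are familiar, and only their combination is claimed as new.

- The correspondence between games and multilinear systems is standard (McKelvey and McLennan 1997; Sturmfels 2002, Chapter 6; Datta 2003, Lemma 4). Odds are the usual affine coordinates on a product of projective spaces. We prove the form of the correspondence that we need.
- Giving each monomial its own unknown is the Veronese embedding. In her binary game, Datta builds powers one multiplication at a time and uses spare equations to fix spare unknowns.
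- Encoding a polynomial in one unknown in a 3-person game goes back to Bubelis (1979). The construction closest to ours is that of Kayser, Kocutar and Verdonck (2026, Section 3.1). In a $2\times3\times3$ game they force two players' strategies to be proportional to the quadratic monomials in the remaining player's strategy. Our proof of Theorem 3 is their construction in arbitrary degree.

There are also universality theorems for the set of *all* equilibria, which is necessarily compact and nonempty. See Levy (2016) and Vigeral and Viossat (2016) for its projections, Balkenborg and Vermeulen (2019) for its topology, and Vigeral (preprint) for its payoffs. We use none of these results.

## 2. Preliminaries

Let a finite set of unknowns be divided into disjoint *blocks* $B_1,\dots,B_N$. Our games have one player for each block. The pure strategies of player $i$ are the unknowns in $B_i$ together with the constant $1$.

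A profile $\sigma=(\sigma_1,\dots,\sigma_N)$ of mixed strategies is *totally mixed* if all its probabilities are positive. Such a profile is a Nash equilibrium exactly when each player gets the same expected payoff from all of her pure strategies.

The *odds* of a totally mixed profile are the numbers
$$r_v=\sigma_i(v)/\sigma_i(1)\qquad (v\in B_i).$$
Every positive vector $r$ comes from exactly one profile, namely
$$\sigma_i(1)=\Big(1+\sum_{v\in B_i}r_v\Big)^{-1},\qquad \sigma_i(v)=r_v\,\sigma_i(1).$$
So $\sigma\mapsto r$ is an isomorphism from the totally mixed profiles onto the positive orthant, however the unknowns are divided into blocks.

A *system* assigns a real polynomial $P_v$ to each unknown $v$. Its *solutions* are the common zeros of the $P_v$. The system *fits* the blocks if, for every $v$, each monomial of $P_v$ is a product of unknowns from distinct blocks, none of which is the block of $v$. The empty product $1$ is allowed.

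## 3. Proofs

**Lemma 4.** *If a system fits the blocks, then there are payoffs for which the odds of the totally mixed Nash equilibria are exactly the positive solutions of the system.*

*Proof.* A player who chooses $1$ is paid $0$. A player who chooses $v$ is paid the coefficient in $P_v$ of the product of the other players' choices.

Let $v\in B_i$, and let $\sigma$ be totally mixed with odds $r$. Each monomial $\mu$ of $P_v$ arises from exactly one list of choices by the players other than $i$. That list has probability $\mu(r)\prod_{j\ne i}\sigma_j(1)$. So the expected payoff from choosing $v$ is
$$P_v(r)\prod_{j\neq i}\sigma_j(1).$$
This equals the payoff $0$ from choosing $1$ if and only if $P_v(r)=0$. $\square$

**Theorem 5.** *The set $W$ of positive common zeros of $F_1,\dots,F_n\in\mathbb{R}[x_1,\dots,x_n]$ is isomorphic to the set of totally mixed Nash equilibria of a 3-person game, and to that of a binary game.*

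*Proof.* Write $F_j=\sum_{\mu\in M}c_{j\mu}\,\mu$, where $M$ consists of all monomials in $x_1,\dots,x_n$ up to some positive degree. For each $\mu\ne1$ in $M$, introduce unknowns $y_\mu$ and $z_\mu$, and fix a factorization $\mu=x_i\nu$. For the monomial $1$, let $y_1$ denote the constant $1$. Consider the system
$$(1)\qquad P_{x_j}=\sum_{\mu\in M}c_{j\mu}\,y_\mu,\qquad P_{y_\mu}=z_\mu-1,\qquad P_{z_\mu}=y_\mu-x_i\,y_\nu .$$

By induction on degree, the third family vanishes exactly when $y_\mu=\mu(x)$ for all $\mu$. The first family then says that $F_j(x)=0$ for all $j$, and the second says that $z_\mu=1$ for all $\mu$. Monomials are positive at positive points. So the positive solutions of (1) form the graph of a polynomial map on $W$, and this graph is isomorphic to $W$.

The system fits the three blocks $\{x_j\}$, $\{y_\mu\}$, $\{z_\mu\}$. It also fits the division into single unknowns. Lemma 4 gives a 3-person game in the first case and a binary game in the second. $\square$

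*Proof of Theorem 1.* Let $V\subset\mathbb{R}^n$ be defined by $G_1=\dots=G_m=0$. The map $x\mapsto x-1/x$ is an isomorphism from $(0,\infty)$ onto $\mathbb{R}$, with inverse $t\mapsto (t+\sqrt{t^2+4})/2$. Hence $V$ is isomorphic to the set of positive zeros of
$$F=(x_1\cdots x_n)^k\sum_{l=1}^m G_l\Big(x_1-\frac1{x_1},\dots,x_n-\frac1{x_n}\Big)^2,$$
which is a polynomial for large $k$. Apply Theorem 5 with $F_1=\dots=F_n=F$. $\square$

This completes the proof of the main theorem. The resulting map $t\mapsto x\mapsto (x,y,z)\mapsto\sigma$ is smooth on all of $\mathbb{R}^n$ and has the smooth left inverse $t_i=r_{x_i}-1/r_{x_i}$. It is therefore an embedding, as claimed in the introduction.

We turn to the sizes of the games. An unknown $v$ is *idle* if $P_v=0$ and $v$ occurs in no polynomial of the system. Adding an idle unknown, either to an existing block or as a new block, multiplies the set of positive solutions by $(0,\infty)\cong\mathbb{R}$. So for Theorem 2 it suffices to find games no larger than those stated.

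*Proof of Theorem 2.* Let $F_1,\dots,F_m$ be the given polynomials. By Lemma 4, we need only exhibit suitable systems.

(a) Let $M$ now consist of the $K=(1+d)^n$ monomials dividing $\tau=(x_1\cdots x_n)^d$. Introduce $y_\mu$, $z_\mu$ and $P_{z_\mu}$ as in (1), but only for $\mu\neq1,\tau$. Give each $x_i$ and each $y_\mu$ the zero polynomial. Add unknowns $w_1,\dots,w_m$ to the third block. Obtain $P_{w_j}$ from $F_j$ by replacing $\tau$ with $x_1y_{\tau/x_1}$ and every other monomial $\mu$ with $y_\mu$.

This system fits the three blocks. Its positive solutions are given by $x\in S$ and $y_\mu=\mu(x)$, with the third block free. The blocks have sizes $n$, $K-2$ and $K-2+m$. These are at most $n$, $D-m$ and $D$, because $D-m=m(K-2)$.

(b) Take unknowns $w_1,\dots,w_m$ and $x_{ik}$, with $i$ read modulo $n$ and $k$ modulo $d$. Put
$$P_{x_{ik}}=x_{i+1,k+1}-x_{i+1,k+2},$$
and obtain $P_{w_j}$ from $F_j$ by replacing each power $x_i^a$ with $x_{i1}\cdots x_{ia}$. A positive point is a solution exactly when $x_{ik}$ is independent of $k$ and the common values form a point of $S$. The $w_j$ are free.

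If $n\ge2$ or $d\ge3$, then $P_{x_{ik}}$ does not involve $x_{ik}$, and if $d=1$ it is zero. So the system fits the division into single unknowns unless $(n,d)=(1,2)$. In that case let $\alpha x^2+\beta x+\gamma$ be a greatest common divisor of the $F_j$, and use instead the three unknowns $p,q,s$ with
$$P_p=\alpha qs+\beta q+\gamma,\qquad P_q=s-p,\qquad P_s=p-q.$$
The positive solutions are given by $p=q=s\in S$, and $3\le nd+m$. $\square$

*Proof of Theorem 3.* Write $(1+x)^d f\big(x/(1+x)\big)=\sum_{k=0}^d\alpha_kx^k$. Take the blocks $\{x\}$, $\{b_1,\dots,b_e\}$, $\{c_1,\dots,c_e\}$, let $b_0=c_0=1$, and put
$$P_x=\sum_{k=0}^d\alpha_k\,b_{\lfloor k/2\rfloor}\,c_{\lceil k/2\rceil},\qquad P_{b_k}=c_k-x\,c_{k-1},\qquad P_{c_k}=b_k-x\,b_{k-1}.$$
This system fits the blocks. Its positive solutions are given by $b_k=c_k=x^k$, where $x>0$ and $f(x/(1+x))=0$. In the game of Lemma 4, list $x$ as the first player's first strategy. She chooses it with probability $x/(1+x)$, and this function maps $(0,\infty)$ bijectively onto $(0,1)$. $\square$

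## 4. A Special Case

We show that a game of either kind can have a unique totally mixed equilibrium of any prescribed topological degree. By the degree we mean the local Brouwer degree of the vector of payoff differences, as a function of the odds. In the games of Lemma 4 these differences are positive multiples of the $P_v$, so we may compute with the map $P=(P_v)$.

Let $a,b\ge1$ be integers and put $\zeta=(x_1-1)+\sqrt{-1}\,(x_2-1)$. In Theorem 5, let $F_1$ and $F_2$ be the real and imaginary parts of $\zeta^a\bar\zeta^{\,b}$, and let $M$ consist of the monomials of degree at most $a+b$. The only zero of $(F_1,F_2)$ is $(1,1)$, and its local degree is $a-b$. So both games have exactly one totally mixed equilibrium.

Replace the coordinates $y_\mu,z_\mu$ by $\eta_\mu=y_\mu-x_iy_\nu$ and $\theta_\mu=z_\mu-1$. This change of coordinates is triangular with Jacobian determinant $1$. It turns $P$ into
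$$(x,\eta,\theta)\mapsto(H(x,\eta),\theta,\eta),$$
where $H$ is polynomial and $H(x,0)=(F_1(x),F_2(x))$. The maps $(H(x,s\eta),\theta,\eta)$ for $0\le s\le1$ all have the same single zero, and hence the same local degree. At $s=0$ that degree is $(-1)^{|M|-1}(a-b)$. Exchanging $a$ and $b$ reverses its sign, so every integer occurs.

## 5. Conclusion

A player's probabilities must sum to one. A construction written in probabilities must therefore keep its values small, in a way that depends on which player holds which value. Odds need only be positive, and multiplication preserves positivity. This is why the monomials in (1) need no adjustment, and why the same equations describe both a 3-person game and a binary game.

## REFERENCES

BALKENBORG, D. AND D. VERMEULEN (2019): "On the topology of the set of Nash equilibria," in *Games and Economic Behavior*, 118, 1–6.

BERTHELSEN, M.L.T. AND K.A. HANSEN (2020): "On the Computational Complexity of Decision Problems about Multi-Player Nash Equilibria," arXiv:2001.05196.

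BUBELIS, V. (1979): "On equilibria in finite games," in *International Journal of Game Theory*, 8, 65–79.

DATTA, R.S. (2003): "Universality of Nash Equilibria," in *Mathematics of Operations Research*, 28, 424–432.

HANSEN, K.A. (2019): "The Real Computational Complexity of Minmax Value and Equilibrium Refinements in Multi-player Games," in *Theory of Computing Systems*, 63, 1554–1571.

HARSANYI, J.C. (1973): "Oddness of the Number of Equilibrium Points: a New Proof," in *International Journal of Game Theory*, 2, 235–250.

KAYSER, L., J. KOCUTAR, AND M. VERDONCK (2026): "Nash discriminants and the maximum number of Nash equilibria of binary games," arXiv:2612.50105.

LEVY, Y.J. (2016): "Projections and functions of Nash equilibria," in *International Journal of Game Theory*, 45, 435–459.

MCKELVEY, R.D. AND A. MCLENNAN (1997): "The maximal number of regular totally mixed Nash equilibria," in *Journal of Economic Theory*, 72, 411–425.

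NASH, J. (1952): "Real algebraic manifolds," in *Annals of Mathematics*, 56, 405–421.

STURMFELS, B. (2002): *Solving Systems of Polynomial Equations*. Providence, Rhode Island: American Mathematical Society.

TOGNOLI, A. (1973): "Su una congettura di Nash," in *Annali della Scuola Normale Superiore di Pisa*, 27, 167–185.

VIGERAL, G. (preprint): "A characterization of sets of equilibrium payoffs of finite games with at least 3 players," CEREMADE, Université Paris-Dauphine.

VIGERAL, G. AND Y. VIOSSAT (2016): "Semi-algebraic sets and equilibria of binary games," arXiv:1601.01895.
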